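\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{{\mathfrak{a}}} \def\b{{\mathfrak{b}}} \def\fc{{\mathfrak{c}}}
\def\fd{{\mathfrak{d}}} \def\fg{{\mathfrak{g}}} \def\m{{\mathfrak{m}}} \def\n{{\mathfrak{n}}}
\def\J{{\mathcal{J}}} \def\O{{\mathcal{O}}} \def\Jac{{\mathfrak{J}}}
\def\Q{{\mathbb{Q}}} \def\R{{\mathbb{R}}} \def\Z{{\mathbb{Z}}}
\def\A{{\mathbb{A}}} \def\PP{{\mathbb{P}}}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol} \DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Set up}

\title[The optimal correction ideal for subadditivity]{The optimal correction ideal in the subadditivity formula for multiplier ideals}
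\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F18, 14B05, 13A18}

\begin{document}

\begin{abstract}
Takagi's subadditivity formula for multiplier ideals on a normal $\Q$-Gorenstein variety $X$ has the Jacobian ideal as a correction term. We remove the $\Q$-Gorenstein hypothesis. We then show that, once one exponent is multiplied by a constant depending only on $X$, the Jacobian ideal can be replaced by the multiplier ideal $\J(X)$, and by no larger ideal. In particular, the rescaled formula needs no correction ideal on a log terminal variety. In that case we bound the constant in terms of the normalized volume, and the bound is optimal up to the factor $\dim X$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a normal variety of dimension $n$ over a field of characteristic zero. Suppose first that $X$ is $\Q$-Gorenstein. If $\pi\colon Y\to X$ is a log resolution of a nonzero ideal sheaf $\a$, with $\a\O_Y=\O_Y(-F)$, the multiplier ideal of $\a$ with exponent $s\ge0$ is
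$$\J(\a^s)=\pi_*\O_Y(\lceil K_{Y/X}-sF\rceil).$$
De Fernex and Hacon \cite{dFH} extended this definition to all normal varieties. We write $\J(X)$ for the multiplier ideal of the unit ideal. It is trivial exactly where $X$ is of klt type.

For smooth $X$, Demailly, Ein and Lazarsfeld \cite{DEL} showed that $\J(\a^s\b^t)\subseteq\J(\a^s)\J(\b^t)$. This fails already on log terminal surfaces (see \cite{TW}). Takagi \cite{Ta1} proved that on a $\Q$-Gorenstein variety it becomes true after the left side is multiplied by the Jacobian ideal $\Jac_X$. In the setting of test ideals, he asked how much larger the correction ideal can be made, and whether the larger ideal has a geometric meaning \cite[Remark 2.8]{Ta1}. Eisenstein \cite{Ei} replaced $\Jac_X$ by its integral closure, and Takagi \cite{Ta2} treated log pairs, with a Nash ideal as the correction. There are versions for Mather multiplier ideals \cite{EIM}, and for test ideals with a Cartier algebra as the correction \cite{Sm}. For arbitrary normal varieties, Boucksom, de Fernex and Favre \cite[Theorem 3.16]{BdFF} obtained a formula involving both $\Jac_X$ and the defect ideals of $K_X$.

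We show that the defect ideals are unnecessary, and we determine the best correction ideal when a uniform rescaling of one exponent is allowed.

\begin{thm}\label{main}
Let $X$ be any normal variety over a field of characteristic zero. There is a constant $C$, depending only on $X$, such that the following hold for all nonzero ideal sheaves $\a,\b$ and all real numbers $s,t\ge0$.
\begin{enumerate}
\item \textup{(Jacobian formula)}
$$\overline{\Jac_X}\cdot\J(\a^s\b^t)\subseteq\J(\a^s)\J(\b^t).$$
\item \textup{(Optimal formula)}
$$\J(X)\cdot\J(\a^{Cs}\b^t)\subseteq\J(\a^s)\J(\b^t).$$
In particular, if $X$ is of klt type, then $\J(\a^{Cs}\b^t)\subseteq\J(\a^s)\J(\b^t)$.
\end{enumerate}
Moreover, every ideal which can replace $\J(X)$ in \textup{(2)}, for some value of $C$, is contained in $\J(X)$.
\end{thm}

For a single ideal $\a$, a constant as in (2) exists by Skoda's theorem. The point is that $C$ does not depend on $\a$, so that the formula passes to graded families of ideals. Both formulas also give summation formulas (Corollary \ref{sums}).

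Part (1) adapts the adjunction argument of Eisenstein and Takagi. Part (2) is our main result. As in \cite{DEL} we work on $X\times X$, but we use the summation formula in place of a restriction theorem. This reduces (2) to an inequality between the two projections of a valuation on $X\times X$. The inequality is a uniform, two-point version of Izumi's theorem \cite{Iz}.

The constant cannot be chosen independently of $X$. Our second result gives an explicit one. For $X$ a $\Q$-Gorenstein variety over an algebraically closed field, put
$$\theta=n^{-n}\inf_v\,\bigl(A_X(v)+v(\J(X))\bigr)^n\vol(v),$$
where $v$ runs over the divisorial valuations centered at closed points and $A_X$ is the log discrepancy. If $X$ is klt, then $n^n\theta$ is the infimum over $x\in X$ of Li's normalized volumes \cite{Li}, \cite{LLX}.

\begin{thm}\label{main2}
We have $\theta>0$. For every $m\ge1$, with $e=m+n-1$,
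$$\J(X)^{e}\cdot\J(\a^{es/\theta}\b^t)\subseteq\J(\a^s)^m\J(\b^t).$$
In particular, if $X$ is klt, then Theorem \ref{main} \textup{(2)} holds with $C=n/\theta$.
\end{thm}

On singularities of type $A$ the number $e$ cannot be lowered to $m-1$, and $C$ cannot be smaller than $1/\theta$ (Example \ref{typeA}). The closest earlier result that we know is due to Luo and Polstra \cite{LP}. They use a valuative estimate for splitting ideals to bound symbolic powers in strongly $F$-regular rings and rings of klt type, with the $F$-signature in the role of $\theta$. We do not determine the least possible $C$, nor the largest correction ideal for $C=1$.

\section{Preliminaries on multiplier ideals}
This section fixes notation and collects the facts about multiplier ideals that we use. These ideals commute with extension of the base field, so we work over an algebraically closed field $k$ of characteristic zero. Our statements can be checked on a finite affine cover, so $X=\Spec R$ is from now on a normal affine variety of dimension $n\ge1$. The ideals $\a,\b,\fc$ are nonzero and exponents are nonnegative real numbers. The symbol $\b^t$ may stand for any formal product $\b_1^{t_1}\cdots\b_r^{t_r}$.

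A \emph{divisorial valuation} over $X$ is a positive multiple of $\ord_E$, where $E$ is a prime divisor on a resolution $\pi\colon Y\to X$. A \emph{boundary} is an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier.

\begin{defn}\label{def}
Let $K_X$ and $K_Y$ be the divisors of one rational $n$-form. For a boundary $\Delta$ and an integer $m\ge1$, put
\begin{align*}
A_\Delta(\ord_E)&=1+\ord_E\bigl(K_Y-\pi^*(K_X+\Delta)\bigr),\\
A_m(\ord_E)&=1+\ord_E(K_Y)-\tfrac1m\ord_E\bigl(\O_X(-mK_X)\bigr).
\end{align*}
We extend these functions by homogeneity, with value $0$ at the trivial valuation. On a smooth variety $Y$ with zero boundary we write $A_Y$. The ideal $\J(\Delta;\a^s\b^t)$ consists of the $h\in R$ such that
$$v(h)+A_\Delta(v)>s\,v(\a)+t\,v(\b)$$
for all divisorial valuations $v$. The ideal $\J_m(\a^s\b^t)$ is defined in the same way using $A_m$. We write $\J(X,\Delta)$ for $\J(\Delta;R)$.
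\end{defn}

It suffices to test the prime divisors on one log resolution. Hence these ideals do not change when the exponents are increased slightly.

\begin{thm}[\textup{\cite[Sections 4 and 5]{dFH}}]\label{dFH}
The family $\{\J_m(\a^s\b^t)\}_{m\ge1}$ has a largest member, denoted by $\J(\a^s\b^t)$. It is also the largest member of the family $\{\J(\Delta;\a^s\b^t)\}$, where $\Delta$ runs over all boundaries.
\end{thm}

A product of two varieties with boundaries is always given the sum of the pulled back boundaries, which we omit from the notation. Multiplier ideals commute with smooth pullback and satisfy local vanishing. We also use the following standard properties.

\begin{prop}[\textup{see \cite[Sections 9.5 and 9.6]{La}, \cite[Lemma 6.2]{Ei}}]\label{standard}
\
\begin{enumerate}
\item \textup{(Products)} On $(X,\Delta)\times(X',\Delta')$,
$$\J\bigl((p_1^{-1}\a)^s(p_2^{-1}\b)^t\bigr)=\J(\Delta;\a^s)\otimes_k\J(\Delta';\b^t).$$
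\item \textup{(Skoda)} $\J(\Delta;\a^{m+n-1}\b^t)\subseteq\a^m\J(\Delta;\b^t)$ for every integer $m\ge1$.
\item \textup{(Restriction)} If an ideal $\fc$ on $X\times\A^1$ has nonzero restriction to $X=X\times\{0\}$, then $\J(\Delta;(\fc|_X)^t)\subseteq\J(\fc^t)|_X$.
\end{enumerate}
\end{prop}

The summation formula goes back to Musta\c{t}\u{a} \cite{Mu} and Takagi \cite{Ta1}. We need it with a boundary and an extra factor, so we recall the argument of Jow and Miller \cite{JM}.

\begin{lem}\label{sum}
One has $\J(\Delta;(\a+\b)^t\fc^u)=\sum_{\lambda+\mu=t}\J(\Delta;\a^\lambda\b^\mu\fc^u)$. In particular,
$$\J(\Delta;(\a+\b)^{t_1+t_2}\fc^u)\subseteq\J(\Delta;\a^{t_1}\fc^u)+\J(\Delta;\b^{t_2}).$$
\end{lem}

\begin{proof}
We may assume $t>0$. On a common log resolution, write the divisors of $\a+\b$, $\a$ and $\b$ as $F$, $F+G$ and $F+G'$. Then $G$ and $G'$ are effective with disjoint supports. Let $L$ and $L_\lambda\subseteq L$ be the line bundles whose sections are $\J(\Delta;(\a+\b)^t\fc^u)$ and $\J(\Delta;\a^\lambda\b^{t-\lambda}\fc^u)$. Choose $0=\lambda_0<\dots<\lambda_N=t$ so that $L_\lambda$ is a constant sheaf $L'_i$ for $\lambda\in(\lambda_{i-1},\lambda_i)$.

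Away from $G'$ we have $L=L'_1\supseteq L'_2\supseteq\cdots$ and $L_{\lambda_i}=L'_{i+1}$. Away from $G$ we have $L=L'_N\supseteq L'_{N-1}\supseteq\cdots$ and $L_{\lambda_i}=L'_i$. Hence
$$0\to\bigoplus_{i=1}^{N-1}L_{\lambda_i}\to\bigoplus_{i=1}^NL'_i\to L\to0$$
is exact, where $L_{\lambda_i}$ maps to $L'_i\oplus L'_{i+1}$ by $h\mapsto(h,-h)$. The left term has no $H^1$ by local vanishing, and the formula follows.
\end{proof}

For an ideal sheaf $\fc$ on a smooth variety, let $D\fc$ be the ideal generated by the local sections of $\fc$ and their first derivatives. Let $D^j\fc$ be the $j$-th iterate.

\begin{lem}\label{disc}
\
\begin{enumerate}
\item Let $w$ be a divisorial valuation over $(X,\Delta)\times(X',\Delta')$. Its restrictions $w_1,w_2$ to the factors are divisorial or trivial, and $A(w)\ge A_\Delta(w_1)+A_{\Delta'}(w_2)$. The inequality is strict if both are trivial.
\item Let $Y$ be a log resolution of $(X,\Delta)$ and of $I=\J(X,\Delta)$. There is $0<\delta\le1$ such that $A_\Delta(v)+v(I)\ge\delta A_Y(v)$ for all divisorial $v$.
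\item On a smooth variety $Y$ one has $v(\fc)\le v(D^j\fc)+jA_Y(v)$ for all divisorial $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion follows from Abhyankar's inequality. Write $w_i=c_i\ord_{E_i}$ with $E_i$ a smooth divisor on a resolution $Y_i$, taking $c_i=0$ and $E_i=0$ if $w_i$ is trivial. Then
$$A(w)=A_{Y_1\times Y_2}(w)-c_1-c_2+A_\Delta(w_1)+A_{\Delta'}(w_2).$$
We have $A_{Y_1\times Y_2}(w)>0$. Also $A_{Y_1\times Y_2}(w)\ge c_1+c_2$, because $p_1^*E_1+p_2^*E_2$ is a reduced simple normal crossing divisor.

(2) We have $A_\Delta(v)+v(I)=A_Y(v)-v(B)$ for a divisor $B$ on $Y$ with simple normal crossing support. By the definition of $I$, all coefficients of $B$ are less than $1$, say at most $1-\delta$. Then $v(B)\le(1-\delta)A_Y(v)$.

(3) Let $v=\ord_E$. By Cramer's rule, a vector field on $Y$ has a pole of order at most $A_Y(v)-1$ along $E$. So it lowers $v$ by at most $A_Y(v)$.
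\end{proof}

\section{An Izumi-type inequality along the diagonal}
In this section we compare the orders of vanishing of an ideal near two points of a resolution whose images in $X$ are close. As in the geometric proofs of Izumi's theorem (see \cite{BFJ}), normality is used through the connectedness of the fibers.

\begin{setup}\label{setup}
Fix a projective resolution $\pi\colon Y\to X$. Fix a line bundle $H$ on $Y$, with sections $h_0,\dots,h_M$ defining a closed immersion $Y\hookrightarrow\PP^M_X$, such that $T_Y\otimes H$ is globally generated and $H^1(Y,H)=0$. For $\a\subseteq R$ we write $D^j\a$ for $D^j(\a\O_Y)$.

By a \emph{valued field} we mean an algebraically closed field $K\supseteq k$ with a surjective valuation $v\colon K\to\R\cup\{\infty\}$ which is trivial on $k$. Let $V$ be its valuation ring. If $z$ is a $V$-point of a variety, then $v_z$ denotes the value at $z$ of an ideal sheaf or of a section of a line bundle. For $b>0$, two $V$-points are \emph{congruent modulo $b$} if they agree over $V/\{v\ge b\}$. For $y\in Y(V)$ put
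$$\eta_b(y)=\eta_b(y,\a)=\min_{j\ge0}\bigl(v_y(D^j\a)+jb\bigr).$$
This is finite, since $D^j\a=\O_Y$ for large $j$. All constants in this section are independent of $K$, $\a$, $b$ and the points considered.
\end{setup}

\begin{lem}\label{eta}
\
\begin{enumerate}
\item $\eta_b(y)\le v_y(\a)$, and $\eta_{b/N}(y)\le\eta_b(y)\le N\eta_{b/N}(y)$ for $N\ge1$.
\item If $y$ and $z$ are congruent modulo $b$, then $\eta_b(y)=\eta_b(z)$.
\item The sheaf $D^j\a\otimes H^j$ is globally generated for every $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For (2), Taylor's formula in \'etale coordinates gives $v_z(D^j\a)\ge\min_i(v_y(D^{i+j}\a)+ib)$. Thus $\eta_b(z)\ge\eta_b(y)$, and the situation is symmetric.

We prove (3) by induction. The case $j=0$ holds because $X$ is affine. The sheaf of differential operators $H^j\to H^{j+1}$ of order at most one is an extension of $T_Y\otimes H$ by $H$. It is therefore globally generated. Applying its global sections to generators of $D^j\a\otimes H^j$ gives generators of $D^{j+1}\a\otimes H^{j+1}$.
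\end{proof}

The next lemma is a standard form of the \L ojasiewicz inequality.

\begin{lem}\label{approx}
Let $S$ be an integral closed subscheme of a variety $W$. There is $N\ge1$ such that every $z\in W(V)$ with $v_z(I_S)\ge b>0$ is congruent modulo $b/N$ to a point of $S(V)$.
\end{lem}

\begin{proof}
Using a finite affine cover, we may assume that $W$ is an affine space. Take a linear projection $\rho\colon W\to\A^{\dim S}$ which is finite on $S$, say of degree $N$. The $K$-points $z_i$ of $S$ over $\rho(z)$ are finite in number and lie in $S(V)$. Choose a linear form $\ell$ over $k$ so general that, for each $i$, the value $v(\ell(z)-\ell(z_i))$ is the least value of a coordinate of $z-z_i$.

Let $\chi(\rho,T)$ be the minimal polynomial of $\ell|_S$ over $k[\rho]$. It is monic of degree at most $N$, and $\chi(\rho,\ell)\in I_S$. Since $S$ maps onto the hypersurface $\chi=0$, every root of $\chi(\rho(z),T)$ is some $\ell(z_i)$. From $v(\chi(\rho(z),\ell(z)))\ge b$ we get $v(\ell(z)-\ell(z_i))\ge b/N$ for some $i$.
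\end{proof}

The following proposition is the key step of the paper.

\begin{prop}\label{harnack}
There is a constant $C_0\ge1$ such that
$$\eta_b(y')\le C_0\,\eta_b(y)$$
whenever $y,y'\in Y(V)$ and $\pi(y),\pi(y')$ are congruent modulo $b$.
\end{prop}

\begin{proof}
We prove the following for every closed subscheme $S\subseteq Y\times Y$ supported in $Y\times_XY$: there is $C_S$ such that $\eta_b(y')\le C_S\eta_b(y)$ whenever $v_{(y,y')}(I_S)\ge b$. The proposition is the case $S=Y\times_XY$.

\emph{Step 1: reductions.} We use Noetherian induction on the support of $S$, the empty case being vacuous. The ideal $I_S$ contains a product of powers of the ideals of the reduced components of $S$. By Lemma \ref{eta} (1) we may therefore assume that $S$ is integral. By Lemma \ref{approx} and Lemma \ref{eta} (1), (2), it suffices to treat $(y,y')\in S(V)$ and arbitrary $b>0$. In Step 2 we choose a proper closed subset $S'\subsetneq S$. By the induction hypothesis for $S'$, we may assume that
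\begin{equation}\label{far}
v_{(y,y')}(I_{S'})<b.
\end{equation}

\emph{Step 2: a chain of curves.} Let $L$ be an algebraic closure of $k(S)$. The generic point of $S$ gives two $L$-points of $Y$ in the same fiber $Y_L$ of $\pi$. This fiber is projective, and it is connected because $X$ is normal. So the two points are the ends of a finite chain of $L$-points in which each pair of neighbors $p\ne p'$ has the form $p=\zeta(\sigma)$, $p'=\zeta(\sigma')$, for a morphism $\zeta\colon Z\to Y_L$ from a smooth connected projective curve. For each link put $Z^\circ=Z\setminus\{\sigma'\}$, and make the following choices.

\begin{itemize}
\item[(a)] Choose a nonconstant $g\in\O(Z^\circ)$ with $g(\sigma)=0$. Then $g\colon Z^\circ\to\A^1_L$ is finite and flat, say of degree $e$.
\item[(b)] Choose $u\in H^0(Z^\circ,\zeta^*H^{-1})$ such that one of the functions $u_l=u\,\zeta^*h_l$ takes the value $1$ at $\sigma$. This is possible as $Z^\circ$ is affine. Choose monic equations for all the $u_l$ over $L[g]$.
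\item[(c)] Renumber the $h_l$ so that $p'=(1:\beta_1:\dots:\beta_M)$. The rational function $\zeta^*(h_l/h_0)-\beta_l$ vanishes at $\sigma'$, which is the only point over $g=\infty$. So the lower coefficients of its characteristic polynomial over $L(g)$ vanish at $g=\infty$. Clearing denominators, we get identities on $Z^\circ$
\begin{equation}\label{charpoly}
\sum_{i=0}^e q_{l,i}(g)\,\zeta^*\bigl((h_l-\beta_lh_0)^{e-i}h_0^i\bigr)=0,
\end{equation}
where the $q_{l,i}$ are polynomials, $q_{l,0}$ is monic, and $\deg q_{l,i}<\deg q_{l,0}$ for $i>0$.
\end{itemize}

There are a dense affine open set $U\subseteq S$ and a finite $\O(U)$-subalgebra $B\subseteq L$ over which all these data and identities are defined, and over which each $g$ is finite and flat. Put $S'=S\setminus U$.

By \eqref{far}, the $K$-point $(y,y')$ lies in $U$. It therefore extends to a homomorphism $B\to K$. For each $\varphi\in B$ there is a constant $c_\varphi$ such that
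\begin{equation}\label{bounded}
v(\varphi)\ge-c_\varphi b.
\end{equation}
Indeed, if $\varphi\in\O(U)$, then a fixed power of $I_{S'}$ multiplies $\varphi$ into $\O_S$, and \eqref{far} applies. The general case follows from an equation of integral dependence.

We now base change along $B\to K$, keeping the notation. All $K$-points of the fiber of $\pi$ over $\pi(y)$ are $V$-points, by properness. The chain now joins $y$ to $y'$, and its length depends only on $S$. So it suffices to bound $\eta_b(p')$ by a constant times $\eta_b(p)$ for one link.

\emph{Step 3: points where $g$ is large.} By \eqref{bounded}, there is a constant $c_0\ge0$ such that all coefficients of the $q_{l,i}$ have value at least $-c_0b$. Put $c=c_0+e$, and let $z\in Z^\circ(K)$ satisfy $v(g(z))=-cb$. The leading term of $q_{l,0}(g(z))$ then has smaller value than its other terms, and
$$v\bigl(q_{l,i}(g(z))/q_{l,0}(g(z))\bigr)\ge eb\qquad(i>0).$$
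The $h_l$ have no common zero, so \eqref{charpoly} shows that $h_0(\zeta(z))\ne0$. It then gives $v\bigl((h_l/h_0)(\zeta(z))-\beta_l\bigr)\ge b$ for all $l$. Multiply the coordinate vectors of $\zeta(z)$ and $p'$ by an element of $V$ which makes $(1,\beta_1,\dots,\beta_M)$ primitive. We see that
\begin{equation}\label{close}
\zeta(z)\text{ and }p'\text{ are congruent modulo }b.
\end{equation}
Moreover, \eqref{bounded} and the monic equations in (b) give a constant $c'\ge0$ such that
\begin{equation}\label{ubound}
v(u_l(z))\ge-c'b\quad\text{for all }l.
\end{equation}

\emph{Step 4: the maximum principle.} Choose $j$ with $\eta_b(p)=v_p(D^j\a)+jb$. By Lemma \ref{eta} (3), there is $f\in H^0(Y,D^j\a\otimes H^j)$ with $v_p(f)=v_p(D^j\a)$. The function $\varphi=u^j\zeta^*f$ is regular on $Z^\circ$, and
\begin{equation}\label{phi}
v(\varphi(z))=v_{\zeta(z)}(f)+\min_l v(u_l(z)^j)\qquad(z\in Z^\circ(K)).
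\end{equation}
In particular $v(\varphi(\sigma))\le v_p(f)$, by (b).

Let $T^e+a_1(g)T^{e-1}+\dots+a_e(g)$ be the characteristic polynomial of $\varphi$ over $K[g]$. For $\lambda\in K$, the least value of $v\circ\varphi$ on the fiber $g^{-1}(\lambda)$ is $\min_iv(a_i(\lambda))/i$. Take $\lambda$ with $v(\lambda)=-cb$. After multiplying it by a general element of $k$, we have $v(a_i(\lambda))\le v(a_i(0))$ for all $i$. Since $g(\sigma)=0$, there is a point $z\in g^{-1}(\lambda)$ with $v(\varphi(z))\le v(\varphi(\sigma))$.

By \eqref{ubound} and \eqref{phi}, this point satisfies $v_{\zeta(z)}(f)\le v_p(f)+jc'b$. Finally, \eqref{close} and Lemma \ref{eta} (2) give
$$\eta_b(p')=\eta_b(\zeta(z))\le v_{\zeta(z)}(f)+jb\le v_p(f)+(1+c')jb\le(1+c')\,\eta_b(p).\qedhere$$
\end{proof}

Let $\fd\subseteq R\otimes_kR$ be the ideal of the diagonal.

\begin{cor}\label{izumi}
Let $w$ be a divisorial valuation over $X\times X$ with $w(\fd)>0$, and let $w_1,w_2$ be its restrictions to the factors. Then, for every nonzero ideal $\a\subseteq R$,
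$$w_1(\a)\le C_0\max\Bigl\{1,\frac{A_Y(w_1)}{w(\fd)}\Bigr\}\,w_2(\a).$$
\end{cor}

\begin{proof}
Embed $(k(X\times X),w)$ in a valued field. The two projections give points $y_1,y_2\in Y(V)$ whose images in $X$ are congruent modulo $b=w(\fd)$. By Proposition \ref{harnack}, for some $j$ we have
$$w_1(D^j\a)+jb=\eta_b(y_1)\le C_0\eta_b(y_2)\le C_0w_2(\a).$$
Now apply Lemma \ref{disc} (3).
\end{proof}

\section{Subadditivity and summation formulas on normal varieties}
In this section we prove Theorem \ref{main}. We first prove its second formula for pairs. The two factors are allowed to carry different boundaries, and this is what removes the $\Q$-Gorenstein hypothesis.

\begin{thm}\label{optimal}
Let $\Delta$ be a boundary on $X$. There is a constant $C=C(X,\Delta)$ such that
$$\J(X,\Delta)\cdot\J(\Delta';\a^{Cs}\b^t)\subseteq\J(\Delta;\a^s)\,\J(\Delta';\b^t)$$
for all boundaries $\Delta'$ and all $\a,\b,s,t$.
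\end{thm}

\begin{proof}
Take a projective $Y\to X$ and $\delta$ as in Lemma \ref{disc} (2), and take $C_0$ as in Proposition \ref{harnack}. Put $\varepsilon=\delta/(n+2)$ and $C=(n+1)C_0/\varepsilon$. Increasing $s$ slightly does not change the left side and does not enlarge the right side. So we may assume that $s=l/m$ with positive integers $l,m$. On $(X,\Delta)\times(X,\Delta')$ consider the ideal
$$\fc=p_1^{-1}\a^l+\fd^m.$$
Let $h\in\J(X,\Delta)$ and $h'\in\J(\Delta';\a^{Cs}\b^t)$. We claim that
\begin{equation}\label{claim}
h\otimes h'\in\J\bigl(\fc^{(n+1)/m}(p_2^{-1}\b)^t\bigr).
\end{equation}

Let $w$ be a divisorial valuation over $X\times X$, and put
$$\mu=w(\fc)/m=\min\{s\,w_1(\a),\,w(\fd)\}.$$
If $\mu>\varepsilon A_Y(w_1)$, then $w(\fd)>\varepsilon A_Y(w_1)$, and Corollary \ref{izumi} gives $\mu\le s\,w_1(\a)\le(C_0/\varepsilon)s\,w_2(\a)$. Thus, in every case,
$$(n+1)\mu\le(n+1)\varepsilon A_Y(w_1)+Cs\,w_2(\a).$$
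On the other hand, Lemma \ref{disc} and the choice of $h'$ give
\begin{align*}
w_1(h)+A_\Delta(w_1)&\ge(n+1)\varepsilon A_Y(w_1),\\
w_2(h')+A_{\Delta'}(w_2)&\ge Cs\,w_2(\a)+t\,w_2(\b),\\
A(w)&\ge A_\Delta(w_1)+A_{\Delta'}(w_2).
\end{align*}
The first inequality is strict if $w_1$ is nontrivial, the second if $w_2$ is nontrivial, and the third if both are trivial. Adding them, we obtain $w(h\otimes h')+A(w)>(n+1)\mu+t\,w_2(\b)$. This proves \eqref{claim}.

By Lemma \ref{sum} and Proposition \ref{standard} (1), it follows that
$$h\otimes h'\in\J(\Delta;\a^s)\otimes_k\J(\Delta';\b^t)+\J(\fd^n).$$
The generic point of the diagonal is a smooth point of codimension $n$ outside the boundary, so $\J(\fd^n)\subseteq\fd$. Reducing modulo $\fd$ gives $hh'\in\J(\Delta;\a^s)\J(\Delta';\b^t)$.
\end{proof}

We turn to the formula without rescaling. Let $\n_m\subseteq R$ be the sum of the images of all homomorphisms $(\Omega^n_X)^{\otimes m}\to\O_X$. Suppose that $X\subseteq\A^N$ and that $F_1,\dots,F_{N-n}$ vanish on $X$. Then
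$$\alpha\mapsto\frac{\alpha\wedge dF_1\wedge\dots\wedge dF_{N-n}}{dx_1\wedge\dots\wedge dx_N}$$
is a well defined map $\Omega^n_X\to\O_X$, and its image is generated by the maximal minors of $(\partial F_i/\partial x_j)$. Hence $\Jac_X\subseteq\n_1$. The proof below follows \cite[Section 6]{Ei} and \cite[Section 3]{Ta2}, except that the two factors are treated differently.

\begin{thm}\label{nash}
For every boundary $\Delta$ and every $m\ge1$,
$$\J(\Delta;\a^s\b^t\n_m^{1/m})\subseteq\J_m(\a^s)\,\J(\Delta;\b^t).$$
\end{thm}

\begin{proof}
Fix a nonzero rational $n$-form $\omega$. We use $\omega$ and $p_1^*\omega\wedge p_2^*\omega$ to define the canonical divisors on all models of $X$ and of $X\times X$. The image of $\Omega^n_X$ among the rational forms is $\fg\,\omega$, where $\fg$ is a fractional ideal with reflexive hull $\O_X(K_X)$. Thus $\n_m=\fg^m\O_X(-mK_X)$.

Let $\pi\colon Y\to X$ be a log resolution of $\Delta$, $\a$, $\b$, $\fg$ and $\O_X(-mK_X)$. Let $F_\a,F_\b,F_\fg,F$ be the divisors of the last four, so that for instance $\fg\O_Y=\O_Y(-F_\fg)$. Put
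$$M_1=\tfrac1mF+sF_\a,\qquad M_2=\pi^*(K_X+\Delta)+tF_\b.$$
Both $-M_1$ and $-M_2$ are $\pi$-nef. The global sections of $\lceil K_Y-M_1\rceil$ and $\lceil K_Y-M_2\rceil$ form $\J_m(\a^s)$ and $\J(\Delta;\b^t)$.

By \cite[Lemma 3.1]{Ei}, the diagonal has a factorizing resolution $W\to Y\times Y\to X\times X$ with the following properties. It is an isomorphism over the generic point of the diagonal, and the strict transform $Z$ of the diagonal is smooth. One has $\fd\O_W=I_Z\O_W(-G)$ with $G$ effective. Finally, $Z$, $G$ and the pullback $M$ of $p_1^*M_1+p_2^*M_2$ have simple normal crossings. Put $N=\lceil K_W-M\rceil-nG$. By the K\"unneth formula on $Y\times Y$,
\begin{equation}\label{kunneth}
H^0(W,\O_W(N))\subseteq\J_m(\a^s)\otimes_k\J(\Delta;\b^t).
\end{equation}
Let $\nu\colon W'\to W$ be the blow-up of $Z$, with exceptional divisor $E$. Then
$$\nu^*N-E=\lceil K_{W'}-\nu^*M-n(\nu^*G+E)\rceil,$$
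and $-\nu^*M-n(\nu^*G+E)$ is nef over $X\times X$. By Kawamata--Viehweg vanishing, $H^1(W',\O_{W'}(\nu^*N-E))=0$. Hence $H^1(W,I_Z\O_W(N))=0$, and every section of $N|_Z$ extends to $W$.

It remains to compute $N|_Z$. Let $\mathcal N^\vee$ be the conormal bundle of $Z$. The pullback of $\Omega_X=\fd/\fd^2$ to $Z$ surjects onto $\mathcal N^\vee(-G)$. Taking top exterior powers, we see that $\omega$, as a rational section of $\det\mathcal N^\vee$, has divisor $nG|_Z-F_\fg$. Here and below, divisors on $Y$ are pulled back to $Z$. The isomorphism $\omega_W|_Z\cong\omega_Z\otimes\det\mathcal N^\vee$ sends $p_1^*\omega\wedge p_2^*\omega$ to $\pm\omega\otimes\omega$. Therefore $K_W|_Z=K_Z+nG|_Z-F_\fg$, and
$$N|_Z=\lceil K_Z-M_1-M_2-F_\fg\rceil.$$
Every element of $\J(\Delta;\a^s\b^t\n_m^{1/m})$ is a section of this divisor. So it is the restriction to the diagonal of an element of the right side of \eqref{kunneth}.
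\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Theorem \ref{dFH} throughout. For (1), choose $\Delta$ with $\J(\Delta;\a^s\b^t)=\J(\a^s\b^t)$. Since $\Jac_X\subseteq\n_1$, Theorem \ref{nash} gives
$$\overline{\Jac_X}\,\J(\Delta;\a^s\b^t)\subseteq\J(\Delta;\a^s\b^t\n_1)\subseteq\J_1(\a^s)\J(\Delta;\b^t)\subseteq\J(\a^s)\J(\b^t).$$
For (2), fix $\Delta$ with $\J(X,\Delta)=\J(X)$, and put $C=C(X,\Delta)$. Given $\a,\b,s,t$, choose $\Delta'$ with $\J(\Delta';\a^{Cs}\b^t)=\J(\a^{Cs}\b^t)$, and apply Theorem \ref{optimal}.

Finally, suppose that a nonzero ideal $\fc$ can replace $\J(X)$ in (2). Taking $\a=\b=R$ gives $\fc\J(X)\subseteq\J(X)^2$. So $v(\fc)\ge v(\J(X))$ for all divisorial $v$, and $\fc\subseteq\J(X)$ by Definition \ref{def}.
\end{proof}

For a graded family $\a_\bullet$ of nonzero ideals, $\J(\a_\bullet^s)$ denotes $\J(\a_l^{s/l})$ with $l$ sufficiently divisible.

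\begin{cor}\label{sums}
Let $X$ and $C$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $\J((\a+\b)^t)=\sum_{\lambda+\mu=t}\J(\a^\lambda\b^\mu)$. Consequently,
\begin{align*}
\overline{\Jac_X}\cdot\J((\a+\b)^t)&\subseteq\sum_{\lambda+\mu=t}\J(\a^\lambda)\J(\b^\mu),\\
\J(X)\cdot\J((\a+\b)^t)&\subseteq\sum_{\lambda+\mu=t}\J(\a^{\lambda/C})\J(\b^\mu).
\end{align*}
\item For any number $r$ of factors,
$$\J(X)^r\cdot\J(\a_1^{Cs_1}\cdots\a_r^{Cs_r}\b^t)\subseteq\J(\a_1^{s_1})\cdots\J(\a_r^{s_r})\J(\b^t).$$
\item For every graded family $\a_\bullet$ and every $m\ge1$,
$$\J(X)^{m-1}\cdot\J\bigl(\a_\bullet^{(C(m-1)+1)s}\bigr)\subseteq\J(\a_\bullet^s)^m.$$
\end{enumerate}
\end{cor}

\begin{proof}
In the equality in (1), the inclusion $\supseteq$ is clear. For the other one, apply Lemma \ref{sum} to a boundary computing the left side. Part (2) follows from Theorem \ref{main} (2) by induction on $r$. For (3), apply (2) to $\a_l^{s/l}$ with $l$ sufficiently divisible. This is allowed because $C$ does not depend on $l$.
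\end{proof}

\section{An effective formula and examples}
In this section we prove Theorem \ref{main2}, more generally for pairs, and then test its sharpness. We use the volume formula of \cite[Theorem 3.8]{LM} and \cite{Cu}: if $\fc_\bullet$ is a graded family of ideals cosupported at a closed point of a $d$-dimensional variety, then
\begin{equation}\label{volmult}
\lim_{m\to\infty}\frac{d!\,\dim_k(\O/\fc_m)}{m^d}=\lim_{m\to\infty}\frac{e(\fc_m)}{m^d}.
\end{equation}
For a divisorial valuation $v$ centered at a closed point, $\vol(v)$ is this limit for $\fc_m=\{v\ge m\}$.

\begin{defn}
Fix a boundary $\Delta$. Put $I=\J(X,\Delta)$, $\widetilde A(v)=A_\Delta(v)+v(I)$ and
$$\theta=\theta(X,\Delta)=n^{-n}\inf_v\widetilde A(v)^n\vol(v),$$
where $v$ runs over the divisorial valuations centered at closed points of $X$.
\end{defn}

\begin{lem}
One has $\theta>0$.
\end{lem}

\begin{proof}
Take $Y$, $\delta$ and $C_0$ as in the proof of Theorem \ref{optimal}. Let $v$ be centered at the closed point $x$, and let $y$ be a closed point of its center on $Y$. Let $0\ne f\in R$ and $j=\ord_y(f)$. By Lemma \ref{disc}, $v(f)\le jA_Y(v)\le j\widetilde A(v)/\delta$.

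Let $v'$ be any divisorial valuation centered at $x$, and put $b=v'(\m_x)$. Apply Proposition \ref{harnack} to the $V$-point defined by $v'$ and the constant point $y$. Since $\eta_b(y,(f))=jb$, we get $j\,v'(\m_x)\le C_0v'(f)$. So $f$ is integral over $\m_x^{\lfloor j/C_0\rfloor}$. It follows that $\vol(v)\ge(\delta/(C_0\widetilde A(v)))^n$, and hence $\theta\ge(\delta/(nC_0))^n$.
\end{proof}

In the next proof, the degeneration to initial ideals and the use of the inequality of arithmetic and geometric means are modeled on \cite{dFEM}.

\begin{prop}\label{valuative}
For every divisorial valuation $v$ over $X$,
$$v(\J(\Delta;\a^s))\le v(I)+s\,v(\a)/\theta.$$
\end{prop}

\begin{proof}
We may assume that $v=\ord_E$ and, approximating from above, that $s$ is a positive rational number. Put $a=v(\J(\Delta;\a^s))-v(I)$. We may assume $a\ge1$, which forces $v(\a)>0$.

\emph{Step 1: a graded family.} On a log resolution containing $E$, take a smooth affine curve $T$ meeting $E$ transversally at a general point $0$. Let $\gamma\colon T\to X$ be the induced map and $x=\gamma(0)$. The pullbacks to $T$ of $\a$, $I$ and $\J(\Delta;\a^s)$ vanish at $0$ to the orders given by $v$. Choose $f\in\a$ with $\ord_0\gamma^*f=v(\a)$. After shrinking $T$, we may assume that $\gamma(T\setminus\{0\})$ avoids the singular locus, $\Delta$ and $\{f=0\}$, and that there is an \'etale function $z\colon T\to\A^1$ vanishing only at $0$.

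Let $S=\O(X\times T)$ and let $P\subseteq S$ be the prime ideal of the graph of $\gamma$. The ideals
$$\fc_m=\sum_{i=0}^mP^{(i)}f^{\lceil(m-i)s\rceil}$$
form a graded family cosupported at $(x,0)$. Since $S_P$ is regular of dimension $n$, the $\O(T)$-module $P^{(i)}/P^{(i+1)}$ is locally free of rank $\binom{i+n-1}{n-1}$. Hence
\begin{equation}\label{length}
\begin{split}
\dim_kS/\fc_m&\le\sum_{i=0}^{m-1}\binom{i+n-1}{n-1}\lceil(m-i)s\rceil\,v(\a)\\
&=\frac{s\,v(\a)}{(n+1)!}\,m^{n+1}+O(m^n).
\end{split}
\end{equation}

Fix $m$, and put $u=(n+1)/m$. Take a multiple $N$ of $m!$ with $Ns\in\Z$, and put $\fc'=(f^{Ns})+P^{(N)}$. Then $w(\fc_m)/m\ge w(\fc')/N$ for every divisorial valuation $w$. By Lemma \ref{sum},
$$\J(\fc_m^u)\subseteq\J(f^s)+\J\bigl((P^{(N)})^{n/N}\bigr)\subseteq\J(\Delta;\a^s)S+P.$$
Also $\J(\fc_m^u)\subseteq IS$. So the finite length module $Q=IS/\J(\fc_m^u)$ surjects onto $I\O_T/\J(\Delta;\a^s)\O_T\cong k[z]/(z^a)$. In particular,
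\begin{equation}\label{Q}
z^{a-1}Q\ne z^aQ.
\end{equation}

\emph{Step 2: degeneration.} Each $\fc_m$ contains a power of $z$, and $z$ is \'etale. We may thus replace $S$ by $R[z]$ and $\fc_m$ by its contraction, keeping \eqref{length} and \eqref{Q}. For an ideal $\fc\subseteq R[z]$, let $\ini(\fc)$ be the ideal generated by the terms of lowest degree in $z$ of its elements. The ideals $\ini(\fc_m)$ form a graded family cosupported at $(x,0)$, with the same colengths as the $\fc_m$.

We have $\J(\ini(\fc)^u)\subseteq\ini(\J(\fc^u))$. To see this, let $\fc^\sim\subseteq R[z,\xi]$ be the $\xi$-saturation of the ideal generated by all $h(\xi z)$ with $h\in\fc$. Its restriction to $\xi=0$ is $\ini(\fc)$. The ideals $\J((\fc^\sim)^u)$ and $\J(\fc^u)^\sim$ agree where $\xi\ne0$, so the first is contained in the second. Now apply Proposition \ref{standard} (3).

Suppose that $z^{a-1}I\subseteq\ini(\J(\fc_m^u))$. Since $\J(\fc_m^u)\subseteq I[z]$, this would give $z^{a-1}I\subseteq\J(\fc_m^u)+z^aI[z]$, contrary to \eqref{Q}. Therefore $z^{a-1}I\not\subseteq\J(\ini(\fc_m)^u)$. So there is a divisorial valuation $w$ over $X\times\A^1$ with
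$$0<A(w)+w(I)+(a-1)w(z)\le u\mu,\qquad\text{where }\mu=w(\ini(\fc_m)).$$
As $\mu>0$, it is centered at $(x,0)$. Let $w_1$ be its restriction to $X$, and put $\tau=w(z)>0$. By Lemma \ref{disc} (1),
\begin{equation}\label{amgm}
\frac{\mu}{m}\ge\frac{\widetilde A(w_1)+a\tau}{n+1}\ge\Bigl(\bigl(\widetilde A(w_1)/n\bigr)^na\tau\Bigr)^{1/(n+1)}.
\end{equation}

\emph{Step 3: multiplicities.} The ideal $\ini(\fc_m)$ is homogeneous in $z$. So its $l$-th power lies in
$$\bigoplus_{j\ge0}\{h\in R: w_1(h)\ge l\mu-j\tau\}\,z^j.$$
As $l\to\infty$, the colength of this ideal is asymptotic to $\vol(w_1)(l\mu)^{n+1}/((n+1)!\,\tau)$. Together with \eqref{amgm}, this gives
$$e(\ini(\fc_m))\ge\mu^{n+1}\vol(w_1)/\tau\ge a\theta\,m^{n+1}.$$
Letting $m\to\infty$, and using \eqref{volmult} and \eqref{length}, we obtain $a\theta\le s\,v(\a)$.
\end{proof}

\begin{thm}\label{effective}
Let $m\ge1$ and $e=m+n-1$. For every boundary $\Delta'$,
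$$I^e\cdot\J(\Delta';\a^{es/\theta}\b^t)\subseteq\J(\Delta;\a^s)^m\,\J(\Delta';\b^t).$$
\end{thm}

\begin{proof}
Put $\fc=\J(\Delta;\a^s)$. By Proposition \ref{valuative}, the left side is contained in $\J(\Delta';\fc^e\b^t)$. By Proposition \ref{standard} (2), this ideal lies in $\fc^m\J(\Delta';\b^t)$.
\end{proof}

Theorem \ref{main2} is the case $\Delta=\Delta'=0$. For the normalized volumes used in the following examples, see \cite{LLX}.

\begin{eg}\label{typeA}
Let $X=\{xy=z^r\}\times\A^{n-2}$ with $r,n\ge2$. Then $X$ is klt and $\theta=1/r$. Put $\a=(x)$ and $s=1/r$, so that $\J(\a^s)\subseteq(x,z)$. The element $x^{m-1}$ lies in $\J(\a^{m-1})$ but not in $(x,z)^m$. Thus
$$\J(\a^{(m-1)s/\theta})\not\subseteq\J(\a^s)^m\qquad\text{for every }m\ge1.$$
So $e$ cannot be lowered to $m-1$ in Theorem \ref{main2}, and $1/\theta$ cannot be replaced by a smaller number. Corollary \ref{sums} (3) now forces $C(m-1)+1>r(m-1)$ for all $m$. Hence the least constant in Theorem \ref{main} (2) satisfies $1/\theta\le C\le n/\theta$ on this variety.
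\end{eg}

\begin{eg}
The value $C=1/\theta$ is not sufficient in general. Let $X=\{xy=zw\}\subseteq\A^4$, for which $1/\theta=27/16$. Let $D_1,\dots,D_4$ be the toric divisors defined by $(x,z)$, $(y,w)$, $(x,w)$ and $(y,z)$. Put $\a=(xz)$ and $\b=(xw^{N-1})$. Then $\J(\a^{1/2})\J(\b^{1/N})\subseteq(x,z)(x,w)$, and this ideal does not contain $x$. On the other hand, $\frac C2\Div(xz)+\frac1N\Div(xw^{N-1})-\Div(x)$ equals
$$\Bigl(C-1+\frac1N\Bigr)D_1+\Bigl(1-\frac1N\Bigr)D_2+\frac C2(D_3+D_4).$$
If $C<2$ and $N$ is large, all coefficients of this toric divisor are less than $1$. Then $x\in\J(\a^{C/2}\b^{1/N})$. So every admissible constant on $X$ is at least $2$.
\end{eg}

\begin{thebibliography}{dFEM}

\bibitem[BdFF]{BdFF} S. Boucksom, T. de Fernex and C. Favre, The volume of an isolated singularity, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, A refinement of Izumi's theorem, in: Valuation theory in interaction, Eur. Math. Soc., 2014, 55--81.

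\bibitem[Cu]{Cu} S. D. Cutkosky, Multiplicities associated to graded families of ideals, Algebra Number Theory \textbf{7} (2013), 2059--2083.

\bibitem[dFEM]{dFEM} T. de Fernex, L. Ein and M. Musta\c{t}\u{a}, Multiplicities and log canonical threshold, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[dFH]{dFH} T. de Fernex and C. D. Hacon, Singularities on normal varieties, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[DEL]{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld, A subadditivity property of multiplier ideals, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[EIM]{EIM} L. Ein, S. Ishii and M. Musta\c{t}\u{a}, Multiplier ideals via Mather discrepancy, arXiv:1107.2192.

\bibitem[Ei]{Ei} E. Eisenstein, Generalizations of the restriction theorem for multiplier ideals, arXiv:1001.2841.

\bibitem[Iz]{Iz} S. Izumi, A measure of integrity for local analytic algebras, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 719--735.

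\bibitem[JM]{JM} S.-Y. Jow and E. Miller, Multiplier ideals of sums via cellular resolutions, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem[La]{La} R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Li]{Li} C. Li, Minimizing normalized volumes of valuations, Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LLX]{LLX} C. Li, Y. Liu and C. Xu, A guided tour to normalized volume, in: Geometric analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020, 167--219.

\bibitem[LP]{LP} H. Luo and T. Polstra, Uniform positivity of $F$-signature and effective ideal containments, arXiv:2611.25974.

\bibitem[Mu]{Mu} M. Musta\c{t}\u{a}, The multiplier ideals of a sum of ideals, Trans. Amer. Math. Soc. \textbf{354} (2002), 205--217.

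\bibitem[Sm]{Sm} D. Smolkin, A new subadditivity formula for test ideals, arXiv:1805.08739.

\bibitem[Ta1]{Ta1} S. Takagi, Formulas for multiplier ideals on singular varieties, Amer. J. Math. \textbf{128} (2006), 1345--1362; arXiv:math/0410612.

\bibitem[Ta2]{Ta2} S. Takagi, A subadditivity formula for multiplier ideals associated to log pairs, arXiv:1103.1179.

\bibitem[TW]{TW} S. Takagi and K.-i. Watanabe, When does the subadditivity theorem for multiplier ideals hold?, Trans. Amer. Math. Soc. \textbf{356} (2004), 3951--3961.

\end{thebibliography}

\end{document}
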